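\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\fran}{fran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[On the maximal factor width rank]{On the maximal factor width rank
of positive semidefinite matrices}
\author{Claude}
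\date{Autonomous unpublished manuscript}

\begin{abstract}
A matrix has factor width at most $k$ if it is a sum of positive
semidefinite rank one matrices, each supported on at most $k$ rows and
columns. The least number of summands is its factor-width-$k$ rank. We
determine the largest value of this rank among real $n\times n$ matrices
for all $n$ and $k$. It is $n(n-1)/2$ for $2\le k\le n-2$, and it is $n$
otherwise. For complex matrices the largest value is $(n-1)^2$ when
$k\ge3$ and $n$ is large in terms of $k$. We also show that complex
summands can halve the factor width rank of a real matrix, which answers
a question of Johnston, Moein and Plosker.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be $\RR$ or $\CC$, and let $\beta=\dim_\RR\FF$. The
self-adjoint $n\times n$ matrices over $\FF$ form a real vector space
$\HH^n$ with inner product $\langle X,Y\rangle=\tr(XY)$ and dimension
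\[
d_n=n+\beta\binom n2 .
\]
We write $e_1,\dots,e_n$ for the standard basis of $\FF^n$, and we put
$E_i=e_ie_i^*$ and $[n]=\{1,\dots,n\}$. The identity matrix is $I$ and
the matrix of ones is $J$. A vector is \emph{$k$-sparse} if it has at
most $k$ non-zero entries.

A matrix $A\in\HH^n$ has \emph{factor width at most $k$} if it has a
\emph{decomposition}
\begin{equation}\label{eq:dec}
A=v_1v_1^*+\dots+v_rv_r^*,\qquad v_1,\dots,v_r\in\FF^n\ \text{$k$-sparse}.
\end{equation}
These matrices form a convex cone $\cC^n_k$. The least possible $r$ in
\eqref{eq:dec} is the \emph{factor-width-$k$ rank} of $A$, denoted by
$\fran_k(A)$ or $\fran^\FF_k(A)$. Our subject is the Carath\'eodory
number of the cone,
\[
c_\FF(n,k)=\max\{\fran_k(A): A\in\cC^n_k\}.
\]
Clearly $c_\FF(n,k)\ge n$, with equality for $k=1$ and $k=n$.

\begin{lemma}\label{lem:basic}
The terms of a shortest decomposition are linearly independent. For each
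$r$, the set of matrices with $\fran_k(A)\le r$ is closed. The cone
$\cC^n_k$ is closed, and it has non-empty interior if $k\ge2$.
\end{lemma}

\begin{proof}
A linear relation among the terms can be used to rescale them until one
vanishes. This gives the first claim, and with it $\fran_k(A)\le d_n$.
Closedness follows by compactness, because $\sum_j\|v_j\|^2=\tr A$.
Finally, the matrices $vv^*$ with $2$-sparse $v$ span $\HH^n$.
\end{proof}

\begin{example}\label{ex:triangle}
Let $A$ be the $3\times3$ matrix with diagonal entries $a>2$ and all
other entries $1$. Its obvious decomposition for $k=2$ has six terms,
given by the vectors $e_i+e_j$ and $\sqrt{a-2}\,e_i$. The diagonal terms
can be absorbed by the others. If $s^2+s^{-2}=a$, then
\[
A=VV^*\quad\text{with}\quad
V=\begin{pmatrix}s&0&s^{-1}\\ s^{-1}&s&0\\0&s^{-1}&s\end{pmatrix},
\]
so $\fran_2(A)=3$. \qed
\end{example}

Factor width and factor width rank were introduced by Boman, Chen,
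Parekh and Toledo \cite{BCPT}. In optimization, the cones $\cC^n_k$ serve
as inner approximations of the positive semidefinite cone \cite{AM}, and
$\fran_k$ counts the squares of $k$-term linear forms needed to
represent a quadratic form. In quantum information, the matrices of trace
one in $\cC^n_k$ are the mixtures of superpositions of at most $k$ basis
states \cite{RBC}, and $\fran_k$ is the size of a smallest such ensemble.

The rank was first studied systematically by Johnston, Moein and Plosker
\cite{JMP}. For $k=2$ they show that it equals the number of non-zero
entries above the diagonal if every index lies in a $3\times3$ principal
submatrix without zeros. This gives $c_\FF(n,2)=\binom n2$ for $n\ge3$.
For real positive definite matrices whose graph is a cycle, the same
count is contained in earlier work of Drton and Yu \cite[\S5]{DY}. For
$k\ge3$, the paper \cite{JMP} bounds the rank from below by the number of
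$k$-sets needed to cover the non-zero entries, which for fixed $k$ is at
most about $n^2/(k(k-1))$. We know of no earlier upper bound for general
$k$ that is essentially better than Carath\'eodory's bound $d_n$. Already
for $4\times4$ matrices, some cases are left open in \cite{JMP}. It is
also asked there whether $\fran^\CC_k(A)=\fran^\RR_k(A)$ for all real $A$
\cite[Question~1]{JMP}.

Our main result is Theorem~\ref{thm:main}, which determines $c_\RR(n,k)$
for all $n$ and $k$, and $c_\CC(n,k)$ for each $k$ and all large $n$.
Section~\ref{sec:faces} bounds the rank on the boundary of $\cC^n_k$.
Section~\ref{sec:extreme} treats the widths $2$ and $n-1$. In
Section~\ref{sec:poly}, we construct matrices of large rank on polyhedral
faces. The main theorem is proved in Section~\ref{sec:main}, where the
bound for the boundary is extended to the interior.
Section~\ref{sec:field} answers the question about the ground field in
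the negative.

\section{Faces}\label{sec:faces}

In this section $n\ge3$, $2\le k\le n$ and $\cC=\cC^n_k$. The dual cone
$\cC^*$ consists of the matrices in $\HH^n$ whose $k\times k$ principal
submatrices are positive semidefinite. A \emph{zero} of $Z\in\cC^*$ is a
$k$-sparse vector $x$ with $x^*Zx=0$. A \emph{normal} at $X\in\cC$ is a
non-zero $Z\in\cC^*$ with $\langle Z,X\rangle=0$. The points that have a
normal are exactly those of the boundary $\partial\cC$. Every vector in a
decomposition of $X$ is a zero of every normal at $X$.

For $Z\in\cC^*$, let $T(Z)=\{i:Z_{ii}>0\}$. As $k\ge2$, the rows and
columns of $Z$ outside $T(Z)$ vanish. We call $Z\ne0$ \emph{connected} if
its non-zero off-diagonal entries form a connected graph on $T(Z)$. In
general, the components of this graph split $Z$ into connected summands.
Each summand lies in $\cC^*$, so each is a normal at $X$ if $Z$ is.

The zeros of $Z$ satisfy the following first order conditions. Conditions
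of this kind are used in \cite{SBJS} to study the completely positive
rank.

\begin{lemma}\label{lem:first}
Let $x$ be a zero of $Z\in\cC^*$. Then $\bar x_i(Zx)_i=0$ for all $i$,
and $\bar x_jZx=0$ for all $j\notin T(Z)$.
\end{lemma}

\begin{proof}
Let $y$ be obtained from $x$ by setting the entries outside $T(Z)$ to
zero. Then $Zy=Zx$ and $y^*Zy=0$. If $S$ is a $k$-set that contains
$\supp y$, then the submatrix of $Z$ on $S$ is positive semidefinite, so
$(Zy)_i=0$ for $i\in S$. This proves the first claim. If $x_j\ne0$ for
some $j\notin T(Z)$, then $|\supp y|<k$, and $S$ can be chosen to contain
any given index.
\end{proof}

By the lemma, $xx^*$ is orthogonal to the space
\[
\cN(Z)=\{CZ+ZC^*: C\in\FF^{n\times n}\text{ diagonal}\}.
\]
If $C$ has diagonal entries $c_i$, then $CZ+ZC^*$ has entries
$(c_i+\bar c_j)Z_{ij}$. For connected $Z$, these vanish exactly when the
$c_i$ with $i\in T(Z)$ are all equal and have real part zero. Hence
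\begin{equation}\label{eq:dimN}
\dim\cN(Z)=1+\beta\,(|T(Z)|-1)\qquad\text{if $Z$ is connected.}
\end{equation}

\begin{proposition}\label{prop:boundary}
If $X\in\partial\cC$, then $\fran_k(X)\le d_{n-1}$. In case of equality,
every normal $Z$ at $X$ is connected and has $T(Z)=[n]$, and the terms of
any shortest decomposition of $X$ form a basis of $\cN(Z)^\perp$.
\end{proposition}

\begin{proof}
Let $Z$ be a connected normal at $X$, and let $T=T(Z)$. By
Lemma~\ref{lem:first}, the terms of a decomposition of $X$ are orthogonal
to $\cN(Z)$ and to the matrices $Zbe_j^*+e_jb^*Z$ with $b\in\FF^n$ and
$j\notin T$. The latter span a space of dimension
$\beta\rank(Z)(n-|T|)$. They vanish on $T\times T$, where $\cN(Z)$ is
supported. Since $d_n-d_{n-1}=1+\beta(n-1)$, Lemma~\ref{lem:basic} and
\eqref{eq:dimN} give
\begin{equation}\label{eq:count}
\fran_k(X)\le d_{n-1}-\beta\,(\rank(Z)-1)(n-|T|)\le d_{n-1}.
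\end{equation}

Assume now that $\fran_k(X)=d_{n-1}$, and suppose that there is an index
$j\notin T$. By \eqref{eq:count}, we have $Z=zz^*$ with $z_j=0$. The space
$L=\{Y\in\HH^n:Yz=0\}$ has dimension $d_{n-1}$, so the terms of a
shortest decomposition of $X$ form a basis of $L$. Thus $X$ is an
interior point of $\cC\cap L$ relative to $L$. Note that $E_j\in L$. Let
$t>0$ be maximal such that $X'=X-tE_j\in\cC$. There is a non-zero $Q\in L$
that is non-negative on $\cC\cap L$ and has $\langle Q,X'\rangle=0$. From
$\langle Q,X\rangle>0$ we get $Q_{jj}>0$.

Let $x$ be a vector in a decomposition of $X'$. If $x_j\ne0$, then
$x+se_j$ is $k$-sparse and orthogonal to $z$ for all $s\in\FF$. Hence
$(x+se_j)^*Q(x+se_j)$ is minimal at $s=0$, and so $(Qx)_j=0$. Whether or
not $x_j=0$, the term $xx^*\in L$ is therefore orthogonal to both $Q$ and
$E_jQ+QE_j\in L$. If these two matrices are linearly independent, then
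$\fran_k(X')\le d_{n-1}-2$. Otherwise the $(j,j)$ entries show that
$E_jQ+QE_j=2Q$, which makes $Q$ a multiple of $E_j$. Then every such $x$
is orthogonal to $z$ and $e_j$, and
$\fran_k(X')\le d_{n-2}\le d_{n-1}-2$. In both cases
$\fran_k(X)\le d_{n-1}-1$, a contradiction.

So every connected normal at $X$ has $T=[n]$. Applying this to the
connected summands of an arbitrary normal, we see that there is only one
summand. The last claim follows because $\dim\cN(Z)^\perp=d_{n-1}$.
\end{proof}

\section{Widths two and $n-1$}\label{sec:extreme}

For $k=2$ the rank of every matrix can be computed. The \emph{graph} of
$A\in\HH^n$ has the edges $\{i,j\}$ with $i\neq j$ and $A_{ij}\ne0$. The
following formula contains the counts from \cite{DY} and \cite{JMP} that
were quoted in the introduction.

\begin{theorem}\label{thm:two}
Let $n\ge2$. If the graph $G$ of $A\in\cC^n_2$ is connected and has $m$
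edges, then $\fran_2(A)=\max\{m,\rank A\}$.
\end{theorem}

\begin{proof}
Both $m$ and $\rank A$ are lower bounds. If $G$ is a tree, then Cholesky
elimination of one leaf at a time produces $\rank A$ non-zero columns,
all of them $2$-sparse.

Suppose that the edge $ab$ lies on a cycle of $G$. Collect the terms of a
decomposition according to their supports. The terms supported on a
non-edge have a diagonal sum, and diagonal entries can be assigned to
incident edges. Thus $A=\sum_eX_e$, where $e$ runs over the edges and
$X_e$ is positive semidefinite and supported on $e\times e$. Such
families $(X_e)$ form a compact set. Choose one that maximizes the
$(a,a)$ entry of $X_{ab}$.

If $X_e$ has rank two and another edge $f$ shares the vertex $i$ with
$e$, then a small positive multiple of $E_i$ can be moved from $X_e$ to
$X_f$. Afterwards $X_f$ has rank two, because its off-diagonal entry is
not zero. Since $G-ab$ is connected, we can repeat this step along a path
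in $G-ab$ that leads to $a$, starting at $b$ if $e=ab$. A last step at
$a$ increases the $(a,a)$ entry of $X_{ab}$, contrary to our choice.
Hence all $m$ matrices $X_e$ have rank one.
\end{proof}

At the other end of the range, a factor $V$ with $A=VV^*$ can always be
taken square, as in Example~\ref{ex:triangle}.

\begin{theorem}\label{thm:n-1}
If $n\ge2$ and $A\in\cC^n_{n-1}$, then $\fran_{n-1}(A)\le n$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=2$ being trivial. Let $n\ge3$. By
Lemma~\ref{lem:basic}, we may assume that $A$ is an interior point of the
cone, and hence positive definite. For $B\in\cC^n_{n-1}$, let
\[
\phi(B)=\min\{(X_1)_{22}: B=X_1+\dots+X_n,\ X_i\succeq0,\ X_ie_i=0\}.
\]
Fix a minimizer $(X_i)$ for $A$. By a Cholesky step, $X_1$ is the sum of
a matrix of rank at most one and a positive semidefinite matrix that
annihilates $e_2$. The second summand can be moved to $X_2$. So we may
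assume that $X_1=vv^*$, where $v_1=0$, $|v_2|^2=\phi(A)$, and $v=0$ if
$\phi(A)=0$.

Suppose that $\phi(A)=0$. Then the submatrix of $A$ on $\{2,\dots,n\}$
has factor width at most $n-2$. By induction it equals $VV^*$ for a
square matrix $V$ with a zero in every column. Since $A$ is positive
definite, $A=WW^*$ for a matrix of the form
$W=\left(\begin{smallmatrix}t&u^*\\0&V\end{smallmatrix}\right)$, and we
are done.

Suppose that $\phi(A)>0$. The function $\phi$ is convex and positively
homogeneous. A subgradient at the interior point $A$ gives $Z\in\HH^n$
such that $\phi(B)+\langle Z,B\rangle\ge0$ on the cone, with equality at
$A$. Taking $B=xx^*$ shows that $Z$ is positive semidefinite on
$e_i^\perp$ for $i\ge2$, and that $Z+E_2$ is positive semidefinite on
$e_1^\perp$. Equality at $A$ then forces
\begin{equation}\label{eq:slack}
Zv+v_2e_2\in\FF e_1,\qquad
Zx\in\FF e_i\quad\text{for $x$ in the range of $X_i$, $i\ge2$.}
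\end{equation}
If $Z$ is invertible, then every $X_i$ has rank at most one, and we are
done.

Otherwise, let $y\ne0$ be in the kernel of $Z$. If $y_i\ne0$ for some
$i\ge2$, then $\FF^n=e_i^\perp+\FF y$, so $Z$ is positive semidefinite.
This contradicts $\langle Z,A\rangle=-\phi(A)<0$. Hence the kernel is
$\FF e_1$, the first row of $Z$ vanishes, and $Zv=-v_2e_2$. For $x$ in the
range of $X_2$ we have $Zx=ce_2$ with
$c\bar v_2=v^*Zx=-\bar v_2x_2=0$. Thus $c=0$, and $X_2$ is a multiple of
$E_1$. For $i\ge3$, by \eqref{eq:slack}, the range of $X_i$ lies in a
space of dimension at most two that contains $e_1$. So $X_i$ is a
non-negative multiple of $E_1$ plus a positive semidefinite matrix of
rank at most one. Merging the multiples of $E_1$ leaves at most
$1+1+(n-2)$ terms.
\end{proof}

In particular, every invertible matrix in $\cC^n_{n-1}$ has
factor-width-$(n-1)$ rank $n$.

\section{Polyhedral faces}\label{sec:poly}

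Our lower bounds come from normals with finitely many zeros up to
scaling. Bomze, Schachinger and Ullrich \cite{BSU} used this device for
the completely positive cone. As before, $\cC=\cC^n_k$.

\begin{lemma}\label{lem:poly}
Suppose that every $k\times k$ principal submatrix of $Z\in\cC^*$ has
nullity at most one. If the matrices $xx^*$ given by the zeros of $Z$
span a space of dimension $d$, then $c_\FF(n,k)\ge d$.
\end{lemma}

\begin{proof}
These matrices lie on finitely many rays, which generate a cone of
dimension $d$. Choose $A$ in this cone outside all subspaces spanned by
$d-1$ of the rays. Since $\langle Z,A\rangle=0$, a decomposition of $A$
uses only zeros of $Z$.
\end{proof}

\begin{proposition}\label{prop:real}
If $2\le k\le n-2$, then $c_\FF(n,k)\ge\binom n2$.
\end{proposition}

\begin{proof}
Take the well-known element $Z=kI-J$ of $\cC^*$; compare \cite{BDMS}. Its
zeros are the multiples of the indicator vectors of $k$-sets. The
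off-diagonal parts of the corresponding matrices $xx^*$ are the columns
of the inclusion matrix of $2$-sets versus $k$-sets. For $2\le k\le n-2$
this matrix has rank $\binom n2$, by a theorem of Gottlieb \cite{Got}.
\end{proof}

For the rest of the section, let $\FF=\CC$ and $k\ge3$. Given a
tournament on $[n]$, define $S\in\HH^n$ by $S_{aa}=0$, and by
$S_{ab}=\ii$ and $S_{ba}=-\ii$ for each arc $a\to b$. Put
\[
\zeta=e^{-\ii\pi/k},\qquad \rho=\cot\frac{\pi}{2k},\qquad Z=\rho I-S .
\]
A \emph{chain} is a sequence $(a_1,\dots,a_k)$ with $a_j\to a_l$ for all
$j<l$. Its \emph{vector} is $\sum_j\zeta^je_{a_j}$. The first assertion
of the next lemma is Pick's inequality; see \cite{GKS}.

\begin{lemma}\label{lem:pick}
The matrix $Z$ lies in $\cC^*$, and its $k\times k$ principal submatrices
have nullity at most one. The vector of every chain is a zero of $Z$.
\end{lemma}

\begin{proof}
We may assume that $n=k$. Let $S_0$ be the matrix of the tournament with
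$a\to b$ for $a<b$. If $\omega=e^{-\ii\theta}$ and $\omega^k=-1$, then
$(\omega^j)_j$ is an eigenvector of $S_0$ with eigenvalue
$\ii(\omega+\dots+\omega^{k-1})=\cot(\theta/2)$. The largest of these $k$
eigenvalues is $\rho$, attained for $\omega=\zeta$. This gives the claim
about chains.

For any tournament, $x^*Sx\le2\sum_{a<b}|\im(\bar x_ax_b)|$. The right
side does not change if we permute or negate entries of $x$. In this way
we can arrange that $x_a=|x_a|e^{-\ii\theta_a}$ with
$0\le\theta_1\le\dots\le\theta_k<\pi$, and then the right side equals
$x^*S_0x\le\rho\|x\|^2$. Hence $Z\succeq0$.

As $\bar S=-S$, the spectrum of $S$ is symmetric about zero. If $\rho$
were a multiple eigenvalue, then $4\rho^2\le\tr S^2=k(k-1)$. But
$\rho\ge k/2$, because $\tan t\le4t/\pi$ on $[0,\pi/4]$.
\end{proof}

Consider four chains that agree except in two positions $j<l$, where they
take all combinations of $a$ or $a'$, and of $b$ or $b'$. The alternating
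sum of the four matrices $xx^*$ given by their vectors is
\begin{equation}\label{eq:diff}
\gamma\,(e_a-e_{a'})(e_b-e_{b'})^*+\bar\gamma\,(e_b-e_{b'})(e_a-e_{a'})^*
\end{equation}
with $\gamma=\zeta^{j-l}$. If such chains exist for two consecutive
values of $l-j$, then the real span of the matrices $xx^*$ contains
\eqref{eq:diff} for every $\gamma\in\CC$.

\begin{proposition}\label{prop:complex}
Let $k\ge3$.
\begin{itemize}
\item[(i)] If $n\ge k+3$, then $c_\CC(n,k)\ge(n-2)(n-5)$.
\item[(ii)] If $n$ is sufficiently large in terms of $k$, then
$c_\CC(n,k)\ge(n-1)^2$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:poly} and~\ref{lem:pick}, it suffices to find
tournaments for which the matrices $xx^*$ given by the zeros of $Z$ span
a large space.

(i) Let $a\to b$ for all $a<b$. Take $1\le a<b\le n-1$ with
$3\le b-a\le n-3$, and let $a'=a+1$ and $b'=b+1$. Of the other $n-4$
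vertices, at least one lies between $a'$ and $b$ and at least one does
not. We have to select $k-2$ of them, and $1\le k-2<n-4$. So two
consecutive values of $l-j$ are possible. There are $\binom{n-3}2-1$ such
pairs $(a,b)$. Each contributes two dimensions through \eqref{eq:diff},
because the vectors $e_a-e_{a+1}$ are linearly independent. The total is
$(n-2)(n-5)$.

(ii) Choose a tournament with the following extension property: for
every set of at most $k+1$ vertices, and every prescription of the
directions of the arcs to them, some further vertex has the prescribed
arcs. As in \cite{Erd}, a random tournament will do for large $n$, since
it fails with probability at most
$\binom n{k+1}2^{k+1}(1-2^{-k-1})^{n-k-1}$. All configurations used below
are obtained by adding one vertex at a time.

Let $\mathcal W$ be the space of all $W\in\HH^n$ with $x^*Wx=0$ for the
vectors $x$ of all chains. We claim that $\dim\mathcal W\le2n$. Let
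$W\in\mathcal W$. If $a$ and $a'$ both have arcs to $b$ and $b'$, then
chains as in \eqref{eq:diff} exist for $l-j=1$ and for $l-j=2$. Therefore
$W_{ab}-W_{a'b}$ is the same for all common out-neighbours $b$ of $a$ and
$a'$. Any three vertices have a common out-neighbour, so this difference
has the form $p_a-p_{a'}$. It follows that there are $p_a,q_a\in\CC$ with
\[
W_{ab}=p_a+q_b\qquad\text{for all arcs }a\to b.
\]
Thus $W$ is a linear function of the vectors
$\xi_a=(W_{aa},p_a,q_a)\in\RR\times\CC^2$. Let $s_t=\zeta+\dots+\zeta^t$
and $s_0=0$, and define
\[
h_j(w,p,q)=w+2\re(p\,s_{k-j}+q\,s_{j-1}),\qquad j=1,\dots,k.
\]
The condition for the chain $(a_1,\dots,a_k)$ reads
$\sum_jh_j(\xi_{a_j})=0$. Any two vertices can occupy position $j$ in two
chains that otherwise agree. Hence
\begin{equation}\label{eq:xi}
h_j(\xi_a-\xi_1)=0\quad\text{for all $a$ and $j$},\qquad
\sum_jh_j(\xi_1)=0 .
\end{equation}
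The forms $h_k,h_{k-1},h_{k-2}$ are linearly independent, as one sees by
setting $q=0$. So the solutions of \eqref{eq:xi} form a space of
dimension at most $2(n-1)+4$. It contains the two-dimensional space of
constant families $\xi_a=(0,c,-c)$, which give $W=0$. This proves the
claim.

The matrix $W_0=J-k^{-1}|s_k|^2I$ lies in $\mathcal W$. Choose vertices
$a_1,\dots,a_k$ that would form a chain if all their arcs at $a_2$ were
reversed. Reversing these arcs negates one row and one column of the
submatrix of $S$, so $x=\sum_j\zeta^je_{a_j}-2\zeta^2e_{a_2}$ is a zero of
$Z$. For this zero,
\[
x^*W_0x=|s_k-2\zeta^2|^2-|s_k|^2
=4-4\sum_{j=1}^k\cos\frac{(j-2)\pi}k=-8\cos\frac\pi k\ne0 .
\]
Hence the matrices $xx^*$ given by all zeros of $Z$ span a space of
dimension at least $n^2-(2n-1)$.
\end{proof}

\section{The maximal rank}\label{sec:main}

We can now state our main result.

\begin{theorem}\label{thm:main}
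For all $1\le k\le n$,
\[
c_\RR(n,k)=\begin{cases}
n(n-1)/2&\text{if }2\le k\le n-2,\\
n&\text{if }k\in\{1,n-1,n\}.
\end{cases}
\]
Moreover, $c_\CC(n,k)=c_\RR(n,k)$ if $k\le2$ or $k\ge n-1$. If
$3\le k\le n-2$, then $c_\CC(n,k)\le(n-1)^2$, with equality when $n$ is
sufficiently large in terms of $k$.
\end{theorem}

\begin{proof}
\emph{(Lower bounds)} These are given by the identity matrix and by
Propositions~\ref{prop:real} and~\ref{prop:complex}.

\emph{(Upper bounds)} The cases $k=1$ and $k=n$ are clear, and $k=n-1$ is
Theorem~\ref{thm:n-1}. For $k=2$ and $n\ge3$, Theorem~\ref{thm:two} gives
the bound $\binom n2$ for matrices without zero entries, and
Lemma~\ref{lem:basic} extends it to the whole cone. Since $d_{n-1}$ equals
$n(n-1)/2$ over $\RR$ and $(n-1)^2$ over $\CC$, the remaining bounds
follow from Lemma~\ref{lem:interior} below.
\end{proof}

It remains to extend the bound of Proposition~\ref{prop:boundary} to
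interior points. Subtracting a suitable term from an interior point leads
to the boundary, which gives the bound $d_{n-1}+1$. To save the extra
term, we let it vary. The first lemma describes the boundary near a point
of the largest possible rank. From now on $n\ge3$, $2\le k\le n$,
$\cC=\cC^n_k$ and $m=d_{n-1}$.

\begin{lemma}\label{lem:open}
Let $X=\sum_{j=1}^mw_jw_j^*$ be a shortest decomposition of a point
$X\in\partial\cC$. Then all points of $\partial\cC$ close to $X$ have the
form
\begin{equation}\label{eq:orbit}
\Psi(\lambda,D)=\sum_{j=1}^m\lambda_j\,(Dw_j)(Dw_j)^*
\end{equation}
with $\lambda_1,\dots,\lambda_m>0$ and an invertible diagonal matrix $D$.
\end{lemma}

\begin{proof}
Let $Z$ be a normal at $X$. It is also a normal at $\Psi(\lambda,I)$, and
$Y\mapsto DYD^*$ is an automorphism of $\cC$. So $\Psi$ takes values in
$\partial\cC$, which is a topological manifold of dimension $d_n-1$. If we
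require $D_{11}=1$, then the domain of $\Psi$ has dimension
$m+\beta(n-1)=d_n-1$. We show that the differential of $\Psi$ at
$\lambda=(1,\dots,1)$, $D=I$ is injective. Then $\Psi$ is injective near
this point, and the lemma follows from invariance of domain.

Suppose that
\[
\sum_j\mu_jw_jw_j^*+CX+XC^*=0,
\]
where the $\mu_j$ are real and $C$ is diagonal with entries
$c_1=0,c_2,\dots,c_n$. Take the inner product with $C^*Z+ZC\in\cN(Z)$.
Lemma~\ref{lem:first} shows that the first sum contributes nothing and
that $w_j^*ZC^2w_j=0$. What remains is
\[
2\sum_j(Cw_j)^*Z(Cw_j)=0 .
\]
The vector $Cw_j$ is supported in $\supp w_j$, where $Z$ is positive
semidefinite. Hence $(ZCw_j)_i=0$ for all $i\in\supp w_j$.

Fix $i\in[n]$ and $\gamma\in\FF$, and put
\[
Y=\gamma E_iZ(C-c_iI)+\bar\gamma\,(C-c_iI)^*ZE_i .
\]
By what we have just shown and Lemma~\ref{lem:first}, $w_j^*Yw_j=0$ for
all $j$. Proposition~\ref{prop:boundary} now gives $Y=BZ+ZB^*$ for a
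diagonal matrix $B$ with entries $b_l$. The diagonal of $Y$ is zero and
that of $Z$ is positive, so $\re b_l=0$ for all $l$. If $l\ne i$ and
$Z_{il}\ne0$, then the $(i,l)$ entries give
$\gamma(c_l-c_i)=b_i+\bar b_l$. Thus $\re(\gamma(c_l-c_i))=0$ for every
$\gamma$, which means that $c_l=c_i$. Since $Z$ is connected and $c_1=0$,
we get $C=0$. Then all $\mu_j$ vanish by Lemma~\ref{lem:basic}.
\end{proof}

The last step of the next proof recombines two terms with a common
support, as in the proof of \cite[Theorem~2.1]{DY}.

\begin{lemma}\label{lem:interior}
Every $A\in\cC$ satisfies $\fran_k(A)\le m$.
\end{lemma}

\begin{proof}
Suppose that $\fran_k(A)>m$. By Proposition~\ref{prop:boundary}, $A$ is
an interior point of $\cC$. Let $U$ be the set of $k$-sparse unit
vectors, which is connected because $k\ge2$. For $u\in U$, let $t(u)>0$
be the largest number such that
\[
X(u)=A-t(u)\,uu^*\in\cC .
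\]
The number $1/t(u)$ is the value at $uu^*$ of the Minkowski functional of
$A-\cC$, a closed convex neighbourhood of the origin. So $X(u)$ is a
continuous function of $u$ with values in $\partial\cC$. By
Proposition~\ref{prop:boundary} and our assumption on $A$,
\begin{equation}\label{eq:allm}
\fran_k(X(u))=m\qquad\text{for all }u\in U.
\end{equation}
Fix a shortest decomposition $X(e_1)=\sum_{j=1}^mw_jw_j^*$ and a normal
$Z$ at $X(e_1)$. Let $U'$ be the set of all $u\in U$ for which $X(u)$ has
the form \eqref{eq:orbit} with these vectors $w_j$. It contains $e_1$. It
is open in $U$, by Lemma~\ref{lem:open} applied to the vectors
$\sqrt{\lambda_j}\,Dw_j$.

To see that $U'$ is closed, let $u_s\to u$ with
$X(u_s)=\Psi(\lambda_s,D_s)$. After rescaling and passing to a
subsequence, we may assume that $D_s^{-1}$ converges to a diagonal matrix
$B\ne0$. The matrix $(D_s^{-1})^*ZD_s^{-1}$ is a normal at $X(u_s)$. Its
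limit $B^*ZB$ is non-zero, because $Z$ has a positive diagonal, so it is
a normal at $X(u)$. By \eqref{eq:allm} and
Proposition~\ref{prop:boundary}, it has a positive diagonal as well.
Hence $B$ is invertible and $D_s\to B^{-1}$. Taking traces shows that the
$\lambda_s$ are bounded, so a subsequence converges to some
$\lambda\ge0$ with $X(u)=\Psi(\lambda,B^{-1})$. All entries of $\lambda$
are positive by \eqref{eq:allm}. Thus $u\in U'$, and we conclude that
$U'=U$.

Fix $i\in\supp w_1$. Among all vectors $v$ supported in $\supp w_1$ with
$A-vv^*\in\cC$, choose one that maximizes $|v_i|$. The maximum is
positive, and $A-vv^*=X(u)$ for $u=v/\|v\|$. As $u\in U'$, this matrix has
a decomposition containing a term $ww^*$ with $\supp w=\supp w_1$. Put
\[
r=\sqrt{|v_i|^2+|w_i|^2},\qquad
v'=\frac{\bar v_iv+\bar w_iw}{r},\qquad w'=\frac{w_iv-v_iw}{r}.
\]
Both new vectors are supported in $\supp w_1$, and
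$v'v'^*+w'w'^*=vv^*+ww^*$. So $A-v'v'^*\in\cC$. But $v'_i=r>|v_i|$, which
contradicts the choice of $v$.
\end{proof}

\begin{remark}
Over $\CC$, Theorem~\ref{thm:main} does not give the exact value for
every pair $(n,k)$. Together with Proposition~\ref{prop:complex}(i), it
shows that $c_\CC(n,k)=n^2-O(n)$ uniformly for $3\le k\le n-3$. For
$k=n-2\ge3$ we only have the bounds $\binom n2$ and $(n-1)^2$. \qed
\end{remark}

\section{Real and complex decompositions}\label{sec:field}

Let $A$ be a real matrix of factor width at most $k$. Splitting the
vectors of a complex decomposition into real and imaginary parts gives
\[
\fran^\CC_k(A)\le\fran^\RR_k(A)\le2\fran^\CC_k(A).
\]
Johnston, Moein and Plosker \cite[\S2.2]{JMP} note these bounds, prove
that the first is an equality for $k\le2$, and ask whether it always is.
In fact the second bound can be attained.

We use Rado's theorem \cite{Rad}. It states that subspaces
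$L_1,\dots,L_s$ of a vector space have linearly independent
representatives $y_i\in L_i$ if and only if, for every $t$, any $t$ of
them span a space of dimension at least $t$.

\begin{theorem}\label{thm:field}
For every $k\ge20$ there is a real matrix $A\in\cC^{k+5}_k$ with
$\fran^\CC_k(A)=5$ and $\fran^\RR_k(A)=10$.
\end{theorem}

\begin{proof}
Let $M$ be the adjacency matrix of the $5$-cycle. Its columns are
$m_j=e_{j-1}+e_{j+1}$, with indices modulo $5$. Let $P_j\subset\RR^5$ be
the plane spanned by $e_j$ and $m_j$. The fifteen matrices
\begin{equation}\label{eq:fifteen}
e_je_j^T,\qquad e_jm_j^T+m_je_j^T,\qquad m_jm_j^T
\end{equation}
are linearly independent. Indeed, take a vanishing combination with
respective coefficients $a_j,b_j,c_j$. The $(j-1,j+1)$ entry gives
$c_j=0$. The $(j,j+1)$ entries give $b_j+b_{j+1}=0$ for all $j$, so
$b_j=0$ because the cycle is odd. Then $a_j=0$ as well. In particular,
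$P_i\cap P_j=0$ for $i\ne j$, and so $P_i^\perp+P_j^\perp=\RR^5$.

Let $R$ be a real $(k+5)\times5$ matrix that has a group of five rows in
each of the three-dimensional spaces $P_1^\perp,\dots,P_5^\perp$, and
$k-20$ unrestricted rows. For a generic such $R$,
\begin{itemize}
\item[(a)] any three rows of the $j$-th group span $P_j^\perp$, and
\item[(b)] any five rows, at most two from each group, are linearly
independent.
\end{itemize}
Here (b) follows from Rado's theorem, which shows that none of the
determinants in question vanishes identically. So $R$ is injective. By
(a) and (b), a real vector $Rx$ has at least five zero entries if and
only if $x$ lies in one of the planes $P_j$.

Put $A=R(I+M^2)R^T$, a matrix of rank five. Since $M$ is symmetric,
$A=VV^*$ for $V=R(I+\ii M)$. The $j$-th column $R(e_j+\ii m_j)$ of $V$
vanishes on the $j$-th group of rows. Hence $\fran^\CC_k(A)=5$, and
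$\fran^\RR_k(A)\le10$.

The vectors of a real decomposition of $A$ lie in the range of $R$. They
therefore have the form $Rx$ with $x$ in some $P_j$. Let $X_j$ be the sum
of the matrices $xx^T$ for which $x\in P_j$. Then
\[
\sum_jX_j=I+M^2=\sum_j(e_je_j^T+m_jm_j^T).
\]
The independence of the matrices \eqref{eq:fifteen} forces
$X_j=e_je_j^T+m_jm_j^T$, which has rank two. So each of the five planes
contributes at least two terms.
\end{proof}

We do not know the least $k$ for which the two ranks can differ. By
\cite{JMP} and Theorem~\ref{thm:field}, it lies between $3$ and $20$.

\end{document}
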